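\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\F{\mathcal F}
\def\A{\mathcal A}
\def\one{\mathbf 1}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\Large\bf Entropy and the Propagation of Fluctuations\\ in Deficiency Zero Reaction Networks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\large\bf Abstract}\end{center}

We determine how random input fluctuations can propagate through weakly reversible mass action networks of deficiency zero, with arbitrary complexes. The total mean flux is conserved and the total entropy of the fluxes decreases. We prove that there is no other constraint: any stationary functions of the past of the inputs that respect these two laws can be approximated by the outputs of a bimolecular network in this class. In particular, variance can be amplified without bound. At deficiency one the entropy constraint disappears. We also prove that every weakly reversible network has a stationary measure when its rate constants fluctuate with sufficiently many finite moments.

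\section{Introduction.}

The inputs to a biochemical system are rarely constant, and one would like to know what decides whether their fluctuations die out or grow on the way to the outputs. The most useful answers do not involve the rate constants, which are seldom known. Anderson, Mattingly, Nijhout and Reed \cite{AMNR} found answers of this kind for mass action networks in which every complex is a single species (SSC networks). They forced the input with a stationary process, constructed the stationary measure, and showed that the variance of the flux drops at each step of a chain.

They left two questions open. Do such principles survive when complexes contain several species? Does a stationary measure exist in that case? Anderson and Mattingly \cite{AM} answered both for nonlinear chains in which each species belongs to only one complex, and showed by simulation that this hypothesis cannot simply be dropped.

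SSC networks have deficiency zero, so the natural nonlinear class consists of the weakly reversible networks of deficiency zero. With constant inputs these are tame for all rate constants: each positive compatibility class contains one equilibrium, and it is stable. To see what is at issue when the input fluctuates, consider
\[
0\xrightarrow{\ I(t)\ }X\xrightarrow{\ J(t)\ }0,\qquad
X+C_0\rightleftharpoons C_1,\qquad G+C_1\rightleftharpoons G+R .
\]
The side reactions store $X$ and later return it. Suppose there are many of them, and that catalysts such as $G$ respond to the input through further binding reactions. Must $J$ have smaller variance than $I$? If not, is it calmer than $I$ in some other sense? Which processes $J$ can occur?

The answers involve the {\em entropy} of a nonnegative random variable,
\[
\Ent(Z)=\E[Z\log Z]-\E Z\,\log \E Z .
\]
For inputs $I_i$ and outputs $J_j$, every weakly reversible network of deficiency zero satisfies
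\begin{equation}\label{laws}
\sum_j\E J_j=\sum_i\E I_i,\qquad \sum_j\Ent(J_j)\le\sum_i\Ent(I_i).
\end{equation}
Our main result, Theorem \ref{main}, is the converse. For any nonconstant stationary ergodic inputs of finite entropy, {\em every} causal stationary response that satisfies \eqref{laws} is a limit of outputs of such networks. Thus \eqref{laws} is the complete list of principles for this class.

In Section 2 we construct stationary measures, prove \eqref{laws}, and state the converse. In Section 3 we introduce a side reaction system that reshapes fluxes. In Section 4 we show that chains of these systems perform every change of flux that preserves means and lowers entropy. In Section 5 we supply their catalysts and finish the proof. Section 6 draws the consequences for variances.

The inequality in \eqref{laws} is the easy half of the theory. It comes from the function of Horn and Jackson \cite{HJ}, and closely related passivity and free energy balances appear in \cite{SRJ1,SRJ2,RE}. The converse is different in kind from the universality theorem of \cite{COAW}, which concerns equilibrium distributions of molecule counts. We borrow two general ideas: reading a signal through linear filters followed by a static nonlinearity \cite{BC}, and moving material by opening and closing reaction channels, as in stochastic pumps and chemical Maxwell demons \cite{RHJ,BEF}. The difficulty here is that the network must operate forever with no fuel except the fluctuations themselves. Moreover, deficiency zero forbids stoichiometric cycles other than those of the reaction graph.

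For stationary measures, the closest results concern permanence. This was proved for two species with bounded variable rates in \cite{CNP}, and for all weakly reversible networks with constant rates in the preprints \cite{OAI,OAI2}. Theorem \ref{exist} allows unbounded random rates. It uses a geometric lemma from \cite{OAI}, on which nothing else in this paper depends.

\section{Mass action networks and the stationary measure}

\subsection{Networks with fluctuating rates}

Let $x\in\R^m_{>0}$ be the vector of concentrations. A reaction $e:y\to y'$ between complexes $y,y'\in\mathbb Z^m_{\ge0}$ has flux $k_ex^y$, and
\begin{equation}\label{ode}
\dot x=\sum_{e:\,y\to y'}k_e(t)\,x^y\,(y'-y).
\end{equation}
Reactions $0\to y$ are {\em inputs}, reactions $y\to0$ are {\em outputs}, and all others are {\em internal}. The network is {\em weakly reversible} if each linkage class (connected component of the reaction graph) is strongly connected. Let $S$ be the span of the vectors $y'-y$. The {\em compatibility classes} are the translates of $S$ intersected with the orthant. The {\em deficiency} is the number of complexes, minus the number of linkage classes, minus $\dim S$.

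A positive state is {\em complex balanced} if the fluxes into and out of each complex agree. A weakly reversible network of deficiency zero has such a state for all positive constant rates \cite{Fein,Horn}.

Let $k(t)$ be stationary with finite mean. A {\em stationary solution} is a positive solution $x(t)$, $t\in\R$, of \eqref{ode} such that $(k,x)$ is stationary. It may be defined on an enlargement of the probability space. The law of $x(0)$ is a {\em stationary measure}.

\begin{lemma}\label{zero}
Let $V(t)$ be real and locally absolutely continuous, with $(V,\dot V)$ stationary. If the positive or the negative part of $\dot V$ is integrable, then $\dot V$ is integrable and $\E\dot V=0$.
\end{lemma}
\begin{proof}
Let $V_n$ be $V$ truncated to $[-n,n]$. The increment $V_n(1)-V_n(0)$ has mean zero, and its positive and negative parts increase to those of $\Delta=V(1)-V(0)$. So $\E\Delta^+=\E\Delta^-$. By hypothesis one of these is finite. Hence $\E\Delta=0$, and Fubini's theorem applies.
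\end{proof}

\subsection{The Stationary Measure.}

We use the Krylov--Bogoliubov argument in the following form.

\begin{lemma}\label{KB}
Let $x(t)$, $t\ge0$, be a global solution with nonrandom initial value, and let $\tau_T$ be independent of $k$ and uniform on $[0,T]$. Suppose that the variables $\sup_{0\le s\le1}|x(\tau_T+s)|$, $T\ge1$, are tight. Then, along a sequence $T\to\infty$, the pairs $(k,x)(\tau_T+\cdot)$ converge in law to a stationary pair that solves \eqref{ode} in the closed compatibility class of $x(0)$.
\end{lemma}
\begin{proof}
Extend $x$ as a constant to $t<0$. The shifted $k$ has a fixed law on $L^1_{loc}$. On each bounded interval the supremum of the shifted $x$ is tight, and \eqref{ode} then gives equicontinuity with high probability. So the pairs are tight in $L^1_{loc}\times C(\R)$. The integral form of \eqref{ode} is preserved under limits in this space. A further shift by $t$ changes the law by at most $2|t|/T$ in total variation, so every limit is stationary.
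\end{proof}

Write $B(h)=[h,h^{-1}]^m$. The next statement is the affine approximation lemma of \cite[Section 2]{OAI}, in its uniform form.

\begin{lemma}\label{affine}
Let $\mathcal E:[-1,1]^m\to(0,\infty)$ be any function. There are finitely many slopes $r_\lambda\in[-1,1]^m$ and offsets $c_\lambda(h)$ with the following property for all small $h$. If $q\in[-1,1]^m$ and $\lambda$ minimizes $r_\lambda\cdot x+c_\lambda(h)$ at $x=(h^{q_1},\dots,h^{q_m})$, then $|q-r_\lambda|_\infty<\mathcal E(r_\lambda)$.
\end{lemma}

\begin{theorem}[Existence]\label{exist}
For each weakly reversible network there is a $p<\infty$ with the following property. If the rates are stationary and $\E(k_e^p+k_e^{-p})<\infty$ for all $e$, then every positive compatibility class contains a stationary solution.
\end{theorem}
\begin{proof}
Fix $x(0)>0$. Put $\kappa(t)=\max_e\max(k_e,1/k_e)$, and let $n$ be the largest $|y|_1$. Throughout, $h$ is small and the constants $c,C>0$ do not depend on $h$. The first step follows \cite{OAI}.

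{\em Step 1.} Let $\mathcal V$ consist of the coordinate vectors and all differences of distinct complexes. Given $\theta\in(0,\frac12]$, apply Lemma \ref{affine} with $\mathcal E(r)$ equal to the minimum of $\theta$ and the nonzero numbers $|r\cdot v|/(2|v|_1)$, $v\in\mathcal V$. Let $H$ be the minimum of $\theta$ and the nonzero numbers $|r_\lambda\cdot v|/2$. If $r$ is a minimizing slope at $x\in B(h)$ and $r\cdot v\neq0$, then $q\cdot v$ has the same sign as $r\cdot v$ and $|q\cdot v|>H$. Therefore
\begin{equation}\label{order}
r\cdot y<r\cdot\tilde y\quad\Longrightarrow\quad x^{\tilde y}\le h^Hx^y .
\end{equation}
Also, $r=0$ if $x\in B(h^H)$, and $r\ne0$ if $x\notin B(h^\theta)$.

Let $M$ be the least offset belonging to the slope zero, and set
\[
u_h(x)=M-\min_\lambda\big(r_\lambda\cdot x+c_\lambda(h)\big).
\]
This function is convex and nonnegative, vanishes on $B(h^H)$, and is at most $m/h$ on $B(h)$. Its zero set is convex and misses $B(h)\setminus B(h^\theta)$, so it lies in $B(h^\theta)$. By Hoffman's bound for linear inequalities \cite{Hof}, $u_h(x)$ is at least the distance from $x$ to this zero set times a positive constant that depends only on the slopes. Hence $u_h\ge c_0h$ outside the interior of $B(h)$.

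Suppose that $x(t)\in B(h)$ and $u_h(x(t))>0$. A minimizing slope $r$ is not orthogonal to $S$, since its affine function is at least $M$ at $x(0)$ and less than $M$ at $x(t)$. Give the complex $y$ the height $r\cdot y$. Then $r\cdot\dot x$ is the integral over $s\in\R$ of the net upward flux across height $s$. If any reaction crosses $s$, weak reversibility provides an upward one, with source $y$ say. By \eqref{order} the net upward flux is at least $x^y(\kappa^{-1}-C\kappa h^H)$. The heights that are crossed have total length at least $2H$. Thus, for almost every such $t$,
\[
\tfrac{d}{dt}u_h\le-ch^{n+1}\quad\text{if }\kappa\le h^{-H/3},\qquad
\big|\tfrac{d}{dt}u_h\big|\le C\kappa h^{-n}\quad\text{always}.
\]

{\em Step 2.} Let $u_h,H,c_0$ come from $\theta=\frac12$, and let $\tilde u_h,\tilde H$ come from $\theta=H/2$. Define
\[
L_h=\min\Big\{1,\ \max\Big(\frac{u_h}{c_0h},\frac{h\tilde u_h}{2m}\Big)\Big\},\qquad Z_h=B(h^H)\setminus B(h^{H/2}).
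\]
Then $L_h=0$ on $B(h^{\tilde H})$, $L_h=1$ outside the interior of $B(h)$, and $0<L_h<1$ on $Z_h$. With $\gamma=\tilde H/3$, Step 1 gives, almost everywhere,
\[
\tfrac d{dt}L_h(x)\le-ch^{n+2}\one_{Z_h}(x)+C\kappa h^{-n-1}\one_{\{\kappa>h^{-\gamma}\}} .
\]
Take $p=1+(2n+4)/\gamma$. The last term then has mean at most $Ch^{n+3}$. So a solution in $B(h^{\tilde H})$ leaves $B(h)$ within time $T$ only on an event of probability at most $CTh^{n+3}$. In particular the solution is global and positive.

Integrating the inequality and using $L_h(x(0))=0$ gives $\P(x(\tau_T)\in Z_h)\le Ch$ for all $T$. The sets $Z_h,Z_{h^2},Z_{h^4},\dots$ cover the complement of $B(h^{H/2})$ in the open orthant. Hence $\P(x(\tau_T)\notin B(h^{H/2}))\le Ch$. Together with the exit estimate, this shows that $x$ stays in a fixed compact subset of the open orthant during $[\tau_T,\tau_T+1]$ with high probability, uniformly in $T$. Lemma \ref{KB} gives a positive stationary solution.
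\end{proof}

\subsection{A General Bound}

From now on only the inputs fluctuate. We assume that the input fluxes $I=(I_1,\dots,I_a)$ form a nonnegative stationary ergodic process that is not constant, with
\[
\bar I_i=\E I_i\in(0,\infty),\qquad\Ent(I_i)<\infty .
\]
The output fluxes are $J_1,\dots,J_b$. Put $\psi(u,v)=u\log(u/v)-u+v\ge0$. Then $\Ent(Z)=\E\psi(Z,\E Z)\le\E\psi(Z,v)$ for all $v>0$. The functional $\Ent$ is convex, is homogeneous of degree one, and does not increase under conditional expectation. By Fatou's lemma it is lower semicontinuous in $L^1$.

\begin{theorem}[Entropy decreases]\label{bound}
In a weakly reversible network of deficiency zero, for any rate constants, every stationary solution satisfies \eqref{laws}, and the inequality is strict.
\end{theorem}
\begin{proof}
Let $\bar x$ be complex balanced for the constant inputs $\bar I_i$, with fluxes $j_e$ and output fluxes $\bar J_j$. Set $\pi_y=x^y/\bar x^y$ and $V=\sum_l\psi(x_l,\bar x_l)$. A reaction $y\to y'$ contributes its flux times $\log(\pi_{y'}/\pi_y)$ to $\dot V$. For internal reactions, inputs and outputs, respectively, we use
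\begin{align*}
\pi_y\log(\pi_{y'}/\pi_y)&=-\psi(\pi_y,\pi_{y'})+(\pi_{y'}-\pi_y),\\
u\log\pi_{y'}&=\psi(u,1)-\psi(u,\pi_{y'})+(\pi_{y'}-1),\qquad u=I_i/\bar I_i,\\
-\pi_y\log\pi_y&=-\psi(\pi_y,1)+(1-\pi_y).
\end{align*}
Multiply by $j_e$ and add. The last terms cancel by complex balance, leaving
\[
\dot V=\sum_i\psi(I_i,\bar I_i)-\sum_j\psi(J_j,\bar J_j)-D,\qquad
D=\sum_{\rm internal}j_e\,\psi(\pi_y,\pi_{y'})+\sum_i\psi(I_i,\bar I_i\pi_{y_i}),
\]
where $0\to y_i$ is the $i$th input. By Lemma \ref{zero},
\begin{equation}\label{balance}
\sum_j\E\psi(J_j,\bar J_j)+\E D=\sum_i\Ent(I_i),
\end{equation}
which gives the inequality. If $\E D=0$, then every reaction into or out of a complex $y\ne0$ has flux $j_e\pi_y$, so $\dot x=0$. Then $I_i=\bar I_i\pi_{y_i}$ is constant in time, contrary to our assumptions.

Let $\mathbf e_y$ be basis vectors indexed by the complexes. Deficiency zero says that the linear map $\mathbf e_y\mapsto y$ is injective on the span of the vectors $\mathbf e_{y'}-\mathbf e_y$ given by the reactions. Hence there is a $w\in\R^m$ with $w\cdot(y'-y)=\one_{\{y=0\}}-\one_{\{y'=0\}}$ for every reaction. So $w\cdot\dot x=\sum I_i-\sum J_j$, and Lemma \ref{zero} gives the equality of means.
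\end{proof}

\noindent{\bf Remark.} When such networks are placed in series, the entropy of the flux decreases strictly from each one to the next. This is the nonlinear counterpart of \cite[Theorem 3.1]{AMNR}.

\subsection{The Converse}

Let $\Omega$ be the space of locally integrable input paths, with shifts $\theta_t$. Let $\F$ be the $\sigma$-field generated by the path on $(-\infty,0]$. A {\em signal} is a nonnegative, integrable, $\F$-measurable variable $U$, which we identify with the stationary process $U(t)=U\circ\theta_t$. No continuity or finiteness of memory is required. We write $\|U\|=\E|U|$.

A vector of signals $Y=(Y_1,\dots,Y_b)$ is {\em attainable} by a family of networks if the following holds for every $\varepsilon>0$. There are a network in the family with inputs $I$ and $b$ outputs, constant rates for its other reactions, and a compatibility class, such that the class contains a stationary solution and {\em every} stationary solution in it has $\sum_j\|J_j-Y_j\|<\varepsilon$.

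\begin{theorem}[Main theorem]\label{main}
Let $Y$ be a vector of signals.
\begin{itemize}
\item[(a)] $Y$ is attainable by weakly reversible networks of deficiency zero if and only if
\[
\sum_j\E Y_j=\sum_i\E I_i\qquad\text{and}\qquad\sum_j\Ent(Y_j)\le\sum_i\Ent(I_i).
\]
\item[(b)] If the first condition alone holds, $Y$ is attainable by weakly reversible networks of deficiency one.
\end{itemize}
In both cases the networks can be chosen so that every complex has at most two molecules, every nonlinear reaction is reversible, and the internal reactions conserve a strictly positive mass.
\end{theorem}

Necessity in (a) follows from Theorem \ref{bound} and lower semicontinuity. Sections 3--5 prove the rest. We shall use the smoothing operator
\[
K_\delta U(t)=\int_0^\infty e^{-s}\,U(t-\delta s)\,ds ,
\]
which gives the stationary solution of $\delta\dot u=U-u$. It is a contraction for $\|\cdot\|$. Since $\|U(t)-U(0)\|\to0$ as $t\to0$, we have $K_\delta U\to U$ as $\delta\to0$. We also need to be able to subdivide events at will.

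\begin{lemma}\label{atoms}
$\F$ has no atoms.
\end{lemma}
\begin{proof}
Otherwise some past path $w$ has probability $p>0$. By stationarity each shift $w(\cdot-t)$, $t\ge0$, has probability at least $p$. So there are only finitely many distinct shifts. They depend continuously on $t$, so $w$ is constant. Ergodicity then forces $I$ to be constant.
\end{proof}

\section{Side Reaction Systems.}

Suppose that $n$ streams of material pass through species $X_1,\dots,X_n$. The species $X_i$ receives a flux $\tilde U_i$ and hands its contents on by an irreversible first order reaction. For each $i=0,\dots,n$, choose a finite partition $\{A_\alpha:\alpha\in\A_i\}$ of $\Omega$ into sets of $\F$ of positive probability. The index sets $\A_i$ are disjoint. An {\em exchanger} is the side reaction system
\[
X_i+C_0\rightleftharpoons C_i\quad(1\le i\le n),\qquad
G_\alpha+C_i\rightleftharpoons G_\alpha+R_\alpha\quad(0\le i\le n,\ \alpha\in\A_i).
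\]
The species $C_0$ is a carrier, and the $R_\alpha$ are large reservoirs. The catalyst $G_\alpha$ is meant to be present at time $t$ when $\theta_t\omega\in A_\alpha$. Until Section 5 we treat the catalysts as given.

Write the concentrations of $X_i,C_i,R_\alpha$ as $\delta x_i,\delta c_i,r_\alpha/\delta$, where $0<\delta\le1$. Let that of $G_\alpha$ be a constant multiple of $g_\alpha\in[0,1]$. Choose the rate constants so that the onward flux of stream $i$ is $x_i$ and
\begin{equation}\label{exch}
\begin{aligned}
\delta\dot x_i&=\tilde U_i-x_i-\phi_i&&(1\le i\le n),\\
\delta\dot c_i&=\phi_i+\sum_{\alpha\in\A_i}g_\alpha(r_\alpha-c_i)&&(0\le i\le n),\\
\dot r_\alpha&=\delta g_\alpha(c_i-r_\alpha)&&(\alpha\in\A_i).
\end{aligned}
\end{equation}
Here $\phi_i=x_ic_0-c_i$ for $i\ge1$, and $\phi_0=-\sum_{i\ge1}\phi_i$. The total $M=\sum r_\alpha+\delta^2\sum c_i$ is conserved.

For Theorem \ref{main}(b) we need a variant. In a {\em powered} exchanger, one set $A_\alpha$ with $\alpha\in\A_0$ is split as $A'\cup A''$, and each part has its own catalyst for the conversion of $C_0$ into $R_\alpha$ and back. In the reaction belonging to $A'$, the term $r_\alpha$ is replaced by $\beta r_\alpha$ for a constant $\beta>0$.

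To find the behavior for small $\delta$, take $\tilde U_i=U_i$, a strictly positive signal, and $g_\alpha=\one_{A_\alpha}$. Let
\[
\rho_i=\sum_{\alpha\in\A_i}r_\alpha\one_{A_\alpha}
\]
be the level of the reservoir currently connected to $C_i$. In the powered case $\rho_0$ carries the extra factor $\beta$ on $A'$. Define
\begin{equation}\label{F}
F_0=z-\rho_0,\qquad F_i=\frac{U_iz-\rho_i}{z+2}\quad(i\ge1),
\end{equation}
where $z\ge0$ is determined by $\sum_{i=0}^nF_i=0$. There is exactly one such $z$, because each expression in \eqref{F} is nonpositive at $z=0$ and strictly increasing in $z$, and $F_0$ is unbounded. Substitution shows that
\begin{equation}\label{qss}
x_i^*=U_i-F_i=\frac{2U_i+\rho_i}{z+2}>0,\qquad c_i^*=\rho_i+F_i\ge0
\end{equation}
is an equilibrium of the first two lines of \eqref{exch}, with $c_0^*=z$ and $\phi_i=F_i$. Thus $F_i$ is the flux into the reservoir currently connected to $C_i$.

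A positive vector of levels $\bar r$ is {\em balanced} if, at these levels, $\E[F_i;A_\alpha]=0$ for all $i$ and all $\alpha\in\A_i$. The exchanger is {\em connected} if the graph that joins $\alpha$ to $\alpha'$ whenever $\P(A_\alpha\cap A_{\alpha'})>0$ is connected.

\begin{theorem}\label{avg}
Let a connected exchanger, powered or not, have a balanced vector $\bar r$. Take $M=\sum\bar r_\alpha$, and let $W_i=U_i-F_i$, evaluated at $\bar r$. Consider all nonnegative solutions of \eqref{exch} that are jointly stationary with $I$, $\tilde U\ge0$ and $g$, where
\[
\|\tilde U_i-U_i\|\le\delta^3,\qquad\|g_\alpha-\one_{A_\alpha}\|\le\delta^3 .
\]
Then $\|x_i-W_i\|\to0$ as $\delta\to0$, uniformly over these solutions.
\end{theorem}

The proof is in Appendix A.

\section{Chains}

We now pass $n$ streams through several exchangers in succession, each acting on some of the streams. For vectors $U,W$ of strictly positive signals, write $U\Rightarrow W$ if the following holds for every $\varepsilon>0$. There are a finite chain of unpowered exchangers, with specified conserved totals, and an $\eta>0$ such that every stationary solution has outflows within $\varepsilon$ of $W$, provided that the inflows are within $\eta$ of $U$ and each $g_\alpha$ is within $\eta$ of its indicator. All distances are measured in $\|\cdot\|$.

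This relation is transitive: choose the second chain first, and use its $\eta$ as the $\varepsilon$ of the first. If $U\Rightarrow W^{(l)}$ and $W^{(l)}\to W$, then $U\Rightarrow W$. Theorem \ref{avg} gives $U\Rightarrow U-F$ whenever there is a connected unpowered exchanger with a balanced vector. A signal is {\em simple} if it takes finitely many values.

\begin{lemma}[Rounding]\label{round}
$U\Rightarrow\E[U\mid\mathcal P]$ for every finite partition $\mathcal P\subset\F$.
\end{lemma}
\begin{proof}
We may treat one stream at a time. Give $C_0$ a single reservoir, at level $p$, and give $C_1$ the partition $\mathcal P$. Where $\rho_1=tp$, the flux $F=F_1=-F_0$ satisfies $z=p-F>0$ and
\[
(U-F)(p-F)=tp+2F .
\]
It is continuous and decreasing in $t>0$, and has the sign of $U-t$. The equation shows that $U-F>t$ when $F>0$, and $U-F<t$ when $F<0$. So $|F|\le|U-t|$. Dividing the equation by $p$ now shows that $F\to U-t$ as $p\to\infty$, pointwise and in $L^1$.

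Let $A\in\mathcal P$ and $0<t_-<\E[U\mid A]<t_+$. For large $p$, the mean $\E[F;A]$ is positive at $t_-$ and negative at $t_+$, so it vanishes at some $t$ in between. Choosing such a $t$ for each $A$ gives a balanced vector. On $A$, the outflow $U-F$ lies between two functions that converge in $L^1$ to $t_-$ and $t_+$. Since $t_\pm$ were arbitrary, the lemma follows.
\end{proof}

The next lemma contains the main mechanism. The carrier travels around a ring of reservoirs, picking up material on some events and releasing it on others. Each reaction is used equally in both directions, so no stoichiometric cycle is needed.

\begin{lemma}[A ring of reservoirs]\label{ring}
Let $U,W$ be simple and strictly positive, and equal outside disjoint sets $\Gamma_1,\dots,\Gamma_{2N}\in\F$. Suppose that on $\Gamma_{2k-1}\cup\Gamma_{2k}$ they differ only in one coordinate $i(k)$. Suppose that $W_{i(k)}$ and $U_{i(k)}-W_{i(k)}$ have constant values $w_l$ and $f_l$ on $\Gamma_l$, $l=2k-1,2k$, and that
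\[
f_{2k-1}\P(\Gamma_{2k-1})=-f_{2k}\P(\Gamma_{2k})=\mu>0\qquad(1\le k\le N).
\]
If $\Lambda=\prod_kw_{2k}/w_{2k-1}<1$, then $U\Rightarrow W$. For any value of $\Lambda$, the same conclusion holds with one powered exchanger.
\end{lemma}
\begin{proof}
Give $C_0$ the sets $\Gamma_{2k-2}\cup\Gamma_{2k-1}$, with levels $p_k$. Here $\Gamma_0=\Gamma_{2N}$, $p_{N+1}=p_1$, and the rest of $\Omega$ is added to the first set. Give $C_{i(k)}$ the set $\Gamma_{2k-1}\cup\Gamma_{2k}$, with level $q_k$.

On $\Gamma_l$ we want $F_{i(k)}=f_l=-F_0$ and all other $F_i=0$. Elsewhere we want all $F_i=0$. By \eqref{F}, the requirements on $\Gamma_l$ for $F_0$ and $F_{i(k)}$ are $z=\rho_0-f_l$ and $w_lz=q_k+2f_l$. That is,
\begin{equation}\label{rec}
p_k=f_{2k-1}+\frac{q_k+2f_{2k-1}}{w_{2k-1}},\qquad
q_k=w_{2k}\big(p_{k+1}+|f_{2k}|\big)+2|f_{2k}| .
\end{equation}
Going around the ring gives $p_1=\Lambda p_1+c$ with $c>0$. Since $\Lambda<1$, the system \eqref{rec} has a positive solution. The resulting $z$, which equals $p_1$ outside the $\Gamma_l$, is simple and positive.

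For each $i\ge1$, cut the part of $\Omega$ not yet assigned to $C_i$ into sets on which $U_iz$ is constant, and use that constant as the level. Then $F_i=0$ there, as required. The levels are balanced, because each reservoir in the ring gains $\mu$ on one set and loses $\mu$ on another. The ring is connected and every other set meets a set of $C_0$, so Theorem \ref{avg} applies.

In the powered case take $A'=\Gamma_1$. The left side of the first equation in \eqref{rec} becomes $\beta p_1$ when $k=1$. This replaces $\Lambda$ by $\Lambda/\beta$, which is less than one for large $\beta$.
\end{proof}

\begin{lemma}[One step]\label{step}
Let $U,W$ be simple and strictly positive, with $\E U_i=\E W_i$ for each $i$. If $\sum_i\E[(U_i-W_i)\log W_i]>0$, then $U\Rightarrow W$.
\end{lemma}
\begin{proof}
Let $L$ range over the level sets of $(U,W)$. Put $\mu_{iL}=\E[U_i-W_i;L]$, and let $w_{iL}$ be the value of $W_i$ on $L$. Consider the arrays $\nu$ that have the same signs and zeros as $\mu$ and satisfy
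\[
\sum_L\nu_{iL}=0\quad\text{for each }i,\qquad\sum_{i,L}\nu_{iL}\log w_{iL}>0 .
\]
They form a relatively open convex cone in a rational subspace, and this cone contains $\mu$. Hence $\mu=\sum_sm_s\nu^s$ for finitely many $m_s>0$ and integer arrays $\nu^s$ in the cone.

By Lemma \ref{atoms}, split $\Omega$ into equally likely parts $\Omega_j$, $j\in\mathbb Z/n$, independent of $(U,W)$. For each stream $i$ with $\mu_{iL}\neq0$, cut each $L\cap\Omega_j$ into pieces. Exactly $|\nu^s_{iL}|$ of the pieces are to have label $s$, and on each of these $|U_i-W_i|$ is to have integral $m_s/n$.

Fix $s$ and $j$, and collect from each stream $i$ its pieces with label $s$ in $\Omega_{i+j}$. These pieces are disjoint. Each stream contributes equally many of the two signs, so we can pair them as in Lemma \ref{ring}. Then $\log\Lambda=-\sum\nu^s_{iL}\log w_{iL}<0$, so we may change $U_i$ to $W_i$ on these pieces. Doing this for every $(s,j)$ in turn changes $U$ into $W$.
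\end{proof}

The hypothesis of Lemma \ref{step} is stronger than a decrease of entropy. Small steps along the segment from $U$ to $W$ do not close the gap, because the entropy may dip and rise again along that segment. We therefore move different parts of $\Omega$ along it at staggered times.

\begin{theorem}\label{chain}
Let $U,W$ be simple and strictly positive, with $\E U_i=\E W_i$ for each $i$. If $\sum_i\Ent(W_i)<\sum_i\Ent(U_i)$, then $U\Rightarrow W$.
\end{theorem}
\begin{proof}
Put $U^s=(1-s)U+sW$ and $h(s)=\sum_i\Ent(U^s_i)$. Then $h$ is smooth and convex on $[0,1]$, $h(1)<h(0)$, and
\[
h'(s)=\sum_i\E[(W_i-U_i)\log U^s_i].
\]
Choose $N$ with $\sum_{l=1}^Nh'(l/N)<0$. Since $h'$ is nondecreasing, all the partial sums of this sum are negative too.

Split $\Omega$ into equally likely parts $\Omega_1,\dots,\Omega_R$, independent of $(U,W)$. For $0\le j\le R$, define $V^j$ on $\Omega_r$ to be $U^s$, where $s$ is $(j-r+1)/N$ truncated to $[0,1]$. Then $V^0=U$, all the $V^j$ have the same means, and for $j\ge1$,
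\[
\sum_i\E\big[(V_i^{j-1}-V_i^j)\log V_i^j\big]=-\frac1{RN}\sum_{l=1}^{\min(j,N)}h'(l/N)>0 .
\]
Lemma \ref{step} gives $V^{j-1}\Rightarrow V^j$, so $U\Rightarrow V^R$. Finally, $V^R=W$ outside at most $N$ of the parts. Hence $V^R\to W$ as $R\to\infty$.
\end{proof}

\section{The catalysts and the complete network}

It remains to produce the catalysts without raising the deficiency or disturbing the streams. We use the following count.

\begin{lemma}\label{count}
Suppose that one linkage class is strongly connected and consists of $0$ and single species, and that every other linkage class is one reversible reaction. Suppose these reactions can be ordered so that each changes a species that is absent from the first class and unchanged by the earlier reactions. Then the network is weakly reversible and has deficiency zero.
\end{lemma}
\begin{proof}
The first class contributes to $\dim S$ one less than its number of complexes. Each further class adds two complexes and one dimension.
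\end{proof}

\begin{lemma}[Sensors]\label{sensor}
Fix $\tau,\eta>0$, finitely many sets $A_\alpha\in\F$, and positive weights $\mu_1,\dots,\mu_b$ with sum one. There are a bimolecular network with inputs $I$, of the form in Lemma \ref{count}, and a compatibility class, in which every stationary solution has the following properties.
\begin{itemize}
\item[(a)] The exit fluxes can be grouped into streams $(i,j)$ that are within $\eta$ of $\mu_jK_\tau I_i$.
\item[(b)] For each $\alpha$ there is a species $G_\alpha$ whose concentration is a fixed multiple of a process $g_\alpha\in[0,1]$ with $\|g_\alpha-\one_{A_\alpha}\|\le\eta$.
\end{itemize}
\end{lemma}
\begin{proof}
{\em Step 1: the function to be computed.} Put $U^0_i=K_\tau I_i$ and $\sigma_{il}=K_{1/l}U_i^0$ for $l=1,2,\dots$. Polynomials in $e^{-s}$ are dense in $C[0,\infty]$, so the numbers $\sigma_{il}$ determine the finite measure $e^{-s}U^0_i(-s)\,ds$ on $s\geq0$. They therefore determine the past of $I_i=U_i^0+\tau\dot U_i^0$, and so they generate $\F$.

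Let $\sigma$ be the vector of the $\sigma_{il}$ with $l\le d$. For $d$ large, each of our indicators $\one_A$ is close in $L^1$ to $1/(1+\Theta(\sigma))$ for some bounded, continuous, positive function $\Theta$. For multi-indices $\nu$ put
\[
a_\nu=\lambda^{|\nu|}/\nu!,\qquad a'_\nu=a_\nu\Theta(\nu/\lambda).
\]
The ratio $\sum a'_\nu\sigma^\nu/\sum a_\nu\sigma^\nu$ is the mean of $\Theta(N/\lambda)$, where $N$ has independent Poisson coordinates with means $\lambda\sigma_{il}$. It tends to $\Theta(\sigma)$ as $\lambda\to\infty$; this is Sz\'asz's approximation \cite{Sz}. So we can fix $\lambda$, and then $L$, such that
\begin{equation}\label{target}
\chi(\sigma)=\Big(1+\sum_{|\nu|\le L}a'_\nu\sigma^\nu\Big/\sum_{|\nu|\le L}a_\nu\sigma^\nu\Big)^{-1}
\end{equation}
is within $\eta/2$ of $\one_A$.

{\em Step 2: the network.} The input $I_i$ feeds a species $X^0_i$ whose total exit rate constant is $1/\tau$, so its exit flux is $U^0_i$. A small fraction $\zeta$ of this flux goes to each of the species $S_{i1},\dots,S_{id}$. The rest goes to the streams $(i,j)$ in the proportions $\mu_j$. The species $S_{il}$ empties into stream $(i,1)$ with rate constant $l$. Write $s_{il}=l[S_{il}]/\zeta$, where brackets denote concentration.

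For each set $A$ introduce new species $G$, $P_\nu$, $Q_\nu$, $|\nu|\le L$. For each $\nu\ne0$ choose a coordinate $u=u(\nu)$ with $\nu_u>0$, and let $\nu^-$ be $\nu$ with that coordinate lowered by one. Add the reactions
\[
P_{\nu^-}+S_u\rightleftharpoons P_\nu,\qquad G+P_0\rightleftharpoons Q_0,\qquad Q_{\nu^-}+S_u\rightleftharpoons Q_\nu .
\]
Write $[P_\nu]=\zeta^2p_\nu$, $[Q_\nu]=\zeta^3q_\nu$ and $[G]=\zeta^3g$. Fix the conserved totals by
\begin{equation}\label{totals}
\sum p_\nu+\zeta\sum q_\nu=1,\qquad g+\sum q_\nu=1 .
\end{equation}
Choose the rate constants so that the net fluxes of the three types of reaction are $\kappa$ times
\begin{equation}\label{defects}
\frac{a_\nu}{a_{\nu^-}}p_{\nu^-}s_u-p_\nu,\qquad a'_0gp_0-q_0,\qquad\frac{a'_\nu}{a'_{\nu^-}}q_{\nu^-}s_u-q_\nu .
\end{equation}
Regard the reactions that feed the streams as outputs. Then Lemma \ref{count} applies, the new species being the $P_\nu$ with $\nu\ne0$ and the $Q_\nu$.

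{\em Step 3: estimates.} The total amount $T$ of $S_{il}$, free or bound, satisfies $\dot T=\zeta U^0_i-l[S_{il}]$. By \eqref{totals}, $0\le T-[S_{il}]\le C\zeta^2$. Solving the linear equation gives $|s_{il}-\sigma_{il}|\le C\zeta$, with $C$ independent of $\kappa$. This proves (a) for small $\zeta$.

Each binding reaction is a linkage class, so its two fluxes agree at a complex balanced state. If its actual fluxes are $\kappa f_+$ and $\kappa f_-$, its contribution to $D$ in \eqref{balance} is therefore
\[
\kappa(f_+-f_-)\log(f_+/f_-)\ge4\kappa\big(\sqrt{f_+}-\sqrt{f_-}\big)^2 .
\]
We have $\E D\le\sum\Ent(I_i)$ and $f_-\le1$. So all the quantities \eqref{defects} tend to zero in probability as $\kappa\to\infty$, uniformly over stationary solutions. Since $s$ is tight and $a_0=1$, the same is true of $p_\nu-a_\nu s^\nu p_0$ and $q_\nu-a'_\nu s^\nu gp_0$. Substituting in \eqref{totals} gives
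\[
p_0\sum a_\nu s^\nu=1+O(\zeta)+o(1),\qquad g\Big(1+p_0\sum a'_\nu s^\nu\Big)=1+o(1)
\]
in probability. Taking $\zeta$ small and then $\kappa$ large makes $\|g-\chi(\sigma)\|\le\eta/2$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\em Step 1: the streams.} Let $\bar I=\sum\bar I_i$. For a fine finite partition $\mathcal P$ and small $\gamma>0$, the simple, strictly positive signals
\[
Y'_j=(1-\gamma)\E[Y_j\mid\mathcal P]+\gamma\bar I/b
\]
are close to the $Y_j$ and have total mean $\bar I$. In case (a),
\[
\sum\Ent(Y'_j)\le(1-\gamma)\sum\Ent(Y_j)<\sum\Ent(I_i),
\]
because the right side is positive. Put $\mu_j=\E Y'_j/\bar I$ and
\[
U_{ij}=\mu_jK_\tau I_i,\qquad W_{ij}=(\bar I_i/\bar I)\,Y'_j .
\]
By ergodicity $U_{ij}>0$ almost surely. Also $\E U_{ij}=\E W_{ij}$ and $\sum_iW_{ij}=Y'_j$. By homogeneity, the total entropies of $U$ and $W$ are $\sum\Ent(K_\tau I_i)$ and $\sum\Ent(Y'_j)$. By lower semicontinuity we can choose $\tau$, and then a finite partition $\mathcal P'$, so that $\E[U\mid\mathcal P']$ has larger total entropy than $W$. Lemma \ref{round} and Theorem \ref{chain} give $U\Rightarrow W$.

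In case (b), choose any $\tau$ and $\mathcal P'$, and insert one powered exchanger after the rounding. Take $N=1$ in Lemma \ref{ring}. Halve one stream on a fixed set $\Gamma_1$, and return the material on a set $\Gamma_2$. As $\P(\Gamma_2)\to0$ the resulting entropy tends to infinity, so Theorem \ref{chain} again applies.

{\em Step 2: assembly.} Choose a chain that produces $W$ to the desired accuracy, and let $\eta$ be its tolerance. Lemma \ref{sensor} supplies its inflows and catalysts. The exchangers do not affect the sensor, since they consume no $G_\alpha$ and the streams are irreversible. Finally, merge the streams $(i,j)$, $1\le i\le a$, in a species that exits with rate constant $1/\delta'$. Its exit flux $J_j$ is $K_{\delta'}$ applied to its inflow, so it is close to $Y'_j$ when $\delta'$ is small. This holds for every stationary solution with the chosen conserved totals.

The linkage class of $0$ is strongly connected and consists of $0$ and single species, which we call {\em flow species}. Every other class is one reversible reaction. The reactions of an exchanger introduce, in order, the new species $C_1,\dots,C_n$ and the $R_\alpha$. By Lemma \ref{count} the deficiency is zero in case (a). The extra reaction of a powered exchanger adds two complexes, one linkage class and no dimension, so the deficiency is one in case (b). All complexes have at most two molecules. Giving mass one to the flow species and to each $P_0$, $G$ and $C_0$, and additive masses to the others, makes every internal reaction conserve mass.

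{\em Step 3: existence.} Start from a positive state with the chosen totals. All species other than the flow species are bounded by conservation. For a flow species $X$, the total amount $T$, free or bound, satisfies $\dot T=\text{inflow}-k[X]$ with $0\le T-[X]\le C$. The flow from inputs to outputs has no cycles, so induction along it gives $\sup_t\E|x(t)|<\infty$. The total mass grows at rate at most $\sum I_i$. Hence Lemma \ref{KB} gives a nonnegative stationary process that solves the equations.

This process is positive. Under mass action a positive concentration stays positive, and a species produced by a reaction with positive flux becomes positive at once. The $X^0_i$ are positive at all times, and hence so are all flow species. In each conserved total some species is positive at any given time. The reversible reactions then make all species of the sensor positive, including the catalysts, and after them all species of the exchangers. Since the solution is defined for all real times, it is positive at all times.
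\end{proof}

\section{Application to Variances.}

In this section there is one input $I$, with mean $\bar I$, and one output $J$. All networks are weakly reversible with deficiency zero.

\begin{example}\textbf{(Unbounded amplification)} Fix any nonconstant input, however small its fluctuations. Choose $A\in\F$ with small probability $p$, and put
\[
Y=(1-\gamma)\bar I+\gamma\bar I\,\one_A/p,\qquad\gamma=\frac{\Ent(I)}{\bar I\log(1/p)} .
\]
Then $\E Y=\bar I$, and $\Ent(Y)\le\Ent(I)$ by convexity. But $\Var(Y)=\gamma^2\bar I^2(1/p-1)\to\infty$ as $p\to0$. By Theorem \ref{main} and Fatou's lemma, there are bimolecular networks for which $\Var(J)$ is as large as we please.
\end{example}

\begin{example}\textbf{(What survives)} Pinsker's inequality, Theorem \ref{bound} and the bound $\psi(u,v)\le(u-v)^2/v$ give, for every network,
\[
\big(\E|J-\bar I|\big)^2\le2\bar I\Ent(J)\le2\bar I\Ent(I)\le2\Var(I).
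\]
If $I$ and $J$ both take values in $[\ell_1,\ell_2]$ with $\ell_1>0$, Taylor's theorem for $\psi$ gives $\Var(J)\le(\ell_2/\ell_1)\Var(I)$. So substantial amplification of variance requires large excursions, and cannot be seen by linearization.
\end{example}

No other convex measure of fluctuation can take the place of the variance.

\begin{theorem}[Uniqueness of the entropy]
Let $\varphi$ be continuous and convex on $[0,\infty)$. Then $\E\varphi(J)\le\E\varphi(I)$ for all bounded inputs, all networks and all stationary solutions if and only if $\varphi(u)=c_0+c_1u+c_2u\log u$ with $c_2\ge0$.
\end{theorem}
\begin{proof}
Sufficiency is Theorem \ref{bound}. For necessity, take two different finitely supported laws on $(0,\infty)$ with the same mean and entropy. Neither is a point mass. Either one is the law of a periodic input with uniform random phase, and by Lemma \ref{atoms} the other is then the law of a signal. Apply Theorem \ref{main}, and Fatou's lemma to $\varphi$ minus a supporting line. Doing so in both orders shows that $\varphi$ has the same integral under the two laws.

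Thus every finitely supported signed measure on $(0,\infty)$ that annihilates $1$, $u$ and $u\log u$ also annihilates $\varphi$. So $\varphi$ lies in the span of these functions, and convexity gives $c_2\ge0$.
\end{proof}

\noindent{\bf Remark.} We have compared outputs with inputs, and not a chain with a side reaction to the same chain without it. The latter comparison is proved for white noise in \cite[Theorem 4.1]{AMNR}, but it fails for general stationary noise even in SSC networks. Let $X$ exit with rate constant $k=0.01$, and attach a loop $X\to Z_1\to Z_2\to Z_3\to X$ with rate constants $k,1,1,1$. For sinusoidal forcing of angular frequency $3$, the variance of $[X]$ is that of the input divided by $|3i+2k-k(1+3i)^{-3}|^2<9$. Without the loop the divisor is $|3i+k|^2>9$.

\section{Discussion.}

Sections 2--6 answer the question of which principles of fluctuation propagation hold for weakly reversible networks of deficiency zero. The decrease of variance does not survive the passage to complexes with several species. The decrease of entropy does, and together with the conservation of mean flux it is the only restriction. The entropy of the inputs acts as a budget that a network can spend on any output pattern or divide among its outputs in any way. A single stoichiometric cycle outside the reaction graph, powered by its rate constants, removes the budget altogether.

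The networks we construct are large, have widely separated rate constants, and depend on the law of the input. We do not suggest that cells contain them, and we have not estimated how their size grows with the accuracy. Their role is to show that any stronger principle must use more than weak reversibility and deficiency zero, for instance a bound on the size of the network or the hypothesis of \cite{AM} that complexes share no species.

Several questions remain. Theorem \ref{exist} gives existence but not uniqueness of the stationary measure; our other results avoid this issue by applying to every stationary solution. White noise inputs are excluded, since they are not nonnegative fluxes. Finally, positive recurrence of weakly reversible networks with intrinsic noise has recently been established \cite{CC,PDZ}. It would be natural to ask for an analogue of Theorem \ref{main} in that setting, with the fluxes replaced by point processes.

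\section*{Appendix A}

We prove Theorem \ref{avg}. Constants may depend on the partitions, $U$, $M$ and $\beta$. All estimates are uniform over the solutions in the theorem, and $o(1)$ refers to $\delta\to0$.

Conservation gives $r_\alpha\le M$ and $c_i\le M/\delta^2$. Replacing $\tilde U_i$ by $U_i$ and the catalysts by their indicators therefore turns \eqref{exch} into
\[
\delta\dot x_i=U_i-x_i-\phi_i+e,\qquad
\delta\dot c_i=\phi_i+\rho_i-c_i+e,\qquad
\dot r_\alpha=\delta\big(\one_{A_\alpha}(c_i-\rho_i)+e\big),
\]
where $e$ stands for various stationary processes with $\|e\|=O(\delta)$. Summing the middle equations gives $\sum c_i=K_\delta(\sum\rho_i+e)$. Hence $\E c_i=O(1)$ and $\|\dot r\|=O(\delta)$.

\medskip\noindent{\em Step 1: the fast species.} Freeze $U$ and $\rho$ at their values at time $0$, and let $x^*,c^*$ be the corresponding equilibrium \eqref{qss}. Note that $z=c_0^*\le\sum_i c_i^*=\sum_i\rho_i(0)$ is bounded. Let $\Delta$ denote the value of a quantity at time $t$ minus its frozen value.

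Call a process $\xi$ {\em negligible} if $\|\xi(-\delta s)\|$ is bounded uniformly in $s\ge0$ and $\delta$, and is $o(1)$ for each fixed $s$. By dominated convergence, $K_\delta$ preserves this property. The processes $e$, $\Delta U_i$ and $\Delta\rho_i$ are negligible, by continuity of translation in $L^1$ and the bound on $\dot r$.

For $i\ge1$ the sum $v_i=x_i+c_i$ satisfies the linear equation
\[
\delta\,\tfrac d{dt}\Delta v_i=-\Delta v_i+\Delta U_i+\Delta\rho_i+e .
\]
We may integrate this from $-\infty$, since $v_i$ is stationary. So $\Delta v_i$ is negligible. Next,
\[
\Delta\phi_i=x_i\Delta c_0-(z+1)\Delta c_i+z\Delta v_i\qquad(i\geq1).
\]
Since $x_i\ge0$, we have $(\sgn\Delta c_i-\sgn\Delta c_0)\Delta\phi_i\le2z|\Delta v_i|$. Thus $N=\sum_{i=0}^n|\Delta c_i|$ satisfies, almost everywhere,
\[
\delta\dot N\le-N+\sum_{i\ge0}|\Delta\rho_i|+2z\sum_{i\ge1}|\Delta v_i|+|e| .
\]
So $N$ is negligible as well. At time $0$, and by stationarity at every time, this gives
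\begin{equation}\tag{A.1}\label{fast}
\|c_i-\rho_i-F_i\|=o(1),\qquad\|x_i-U_i+F_i\|=o(1),
\end{equation}
where $F_i$ is evaluated at the current values of $U$ and $r$.

\medskip\noindent{\em Step 2: averaging.} Put $\Phi_\alpha(\omega,r)=\one_{A_\alpha}F_i$ for $\alpha\in\A_i$, and $\bar\Phi(r)=\E\Phi(\cdot,r)$. By \eqref{qss}, $|F_i|\le\sum_j\rho_j$. Raising $\rho_j$ by $\epsilon$ raises $z$, raises every $F_i$ with $i\ne j$, and lowers $F_j$ by at most $\epsilon$. As $\sum F_i=0$, no $F_i$ changes by more than $\epsilon$. Hence $\Phi$ is bounded and Lipschitz on $\{r\ge0:\sum r_\alpha\le M\}$, uniformly in $\omega$.

Let $f$ be smooth. Lemma \ref{zero} applied to $f(r)$, together with \eqref{fast}, gives
\[
\E\big[\nabla f(r(t))\cdot\Phi(\theta_t\omega,r(t))\big]=o(1).
\]
Average over $0\le t\le T$, and replace $r(t)$ by $r(0)$ at a cost $O(\delta T)$. By the ergodic theorem and the Lipschitz bound,
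\[
\E\sup_r\Big|\frac1T\int_0^T\Phi(\theta_t\omega,r)\,dt-\bar\Phi(r)\Big|\longrightarrow0\qquad(T\to\infty).
\]
Let $\delta\to0$ and then $T\to\infty$. Every weak limit $\pi$ of the laws of $r(0)$ then satisfies $\int\nabla f\cdot\bar\Phi\,d\pi=0$. It is carried by $\{\sum r_\alpha=M\}$, because $\delta^2\E\sum c_i\to0$.

Take $f(r)=\sum_\alpha\varphi_l(r_\alpha-\bar r_\alpha)$, where the $\varphi_l$ are smooth and $\varphi_l'\to\one_{(0,\infty)}$ boundedly and pointwise. In the limit,
\begin{equation}\tag{A.2}\label{cut}
\int\sum_{\alpha\in\Sigma(r)}\bar\Phi_\alpha(r)\,\pi(dr)=0,\qquad\Sigma(r)=\{\alpha:r_\alpha>\bar r_\alpha\}.
\end{equation}

\medskip\noindent{\em Step 3: the reservoirs.} We claim that the integrand in \eqref{cut} is negative when $r\ne\bar r$ and $\sum r_\alpha=M$. For such $r$, the set $\Sigma(r)$ is nonempty and proper. Fix $\omega$, and let $\Sigma_\omega$ be the set of $i\in\{0,\dots,n\}$ whose current reservoir lies in $\Sigma(r)$. Write $\bar z,\bar F_i$ for the values at $\bar r$.

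Each expression in \eqref{F} is strictly increasing in $z$ and strictly decreasing in $\rho_i$. If $z\le\bar z$, then $F_i<\bar F_i$ for all $i\in\Sigma_\omega$. If $z>\bar z$, then $F_i>\bar F_i$ for all $i\notin\Sigma_\omega$. Since $\sum F_i=\sum\bar F_i=0$, in either case
\[
\sum_{i\in\Sigma_\omega}(F_i-\bar F_i)\le0 .
\]
The inequality is strict unless $\Sigma_\omega$ is empty or is all of $\{0,\dots,n\}$. By connectedness it is strict with positive probability. Taking expectations and using $\bar\Phi(\bar r)=0$ proves the claim.

By \eqref{cut}, $\pi$ is the point mass at $\bar r$. Thus $\|r-\bar r\|=o(1)$. The Lipschitz bound and \eqref{fast} now give $\|x_i-W_i\|=o(1)$. \qed

\end{document}
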